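\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{la}{Lemma}[section]
\newtheorem{prop}[la]{Proposition}
\newtheorem*{mainthm}{Theorem}
\newcommand{\N}{{\mathbb N}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\K}{{\mathbb K}}
\newcommand{\op}{{\rm op}}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\evol}{evol}
\newcommand{\tri}[3]{\begin{pmatrix}#1&#2\\0&#3\end{pmatrix}}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}}
\begin{document}

\begin{center}
{\Large\bf Regularity of unit groups\\[2mm]
via triangular matrices}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}\noindent
Gl\"ockner and Neeb showed that the unit group of a Mackey-complete
continuous inverse algebra $A$ is a regular Lie group if the $n$-fold
products in $A$ grow at most exponentially. We give a short, elementary
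proof. Picard's series solves the evolution equation and depends
continuously on the data. Applied to the opposite algebra, this fact
shows that the solution is invertible. Applied to triangular
$2\times2$ matrices over $A$, it shows that the dependence is smooth.
\end{abstract}

\noindent{\footnotesize\emph{Classification}: 22E65 (primary); 34G10, 46H05.}

\section*{Introduction and statement of the theorem}

Let $A$ be a \emph{continuous inverse algebra} over $\K\in\{\R,\C\}$:
a unital, associative, Hausdorff locally convex algebra with jointly
continuous multiplication, open unit group $A^\times$ and continuous
inversion. The group $A^\times$ is a Lie group with Lie algebra $A$
(see \cite{ALG}). Put $I:=[0,1]$. As left translations are restrictions
of linear maps, \emph{regularity} of $A^\times$ in the sense of Milnor
\cite{Mil} amounts to two requirements. First, for each
$\gamma\in C^\infty(I,A)$, the problem
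\begin{equation}\label{ivp}
\eta'(t)=\eta(t)\gamma(t),\qquad \eta(0)=1
\end{equation}
has a (necessarily unique) $C^1$-solution $\eta\colon I\to A^\times$.
Second, the map $\evol\colon C^\infty(I,A)\to A^\times$,
$\gamma\mapsto\eta(1)$ is smooth.

The space $A$ is \emph{Mackey-complete} if Lipschitz curves in $A$ are
Riemann integrable. For $n\in\N=\{1,2,\ldots\}$ and seminorms $p,q$ on
$A$, the size of the $n$-fold multiplication $\mu_n$ is measured by
\[
\|\mu_n\|_{p,q}:=\sup\{p(x_1\cdots x_n)\colon
q(x_1),\ldots,q(x_n)\le1\}\in[0,\infty].
\]
This note gives a simpler proof of the main result of \cite{GN}.

\begin{mainthm}[Gl\"ockner--Neeb]
Suppose that the continuous inverse algebra $A$ is Mackey-complete and
has the following property.
\begin{itemize}
\item[$(*)$] Every continuous seminorm $p$ on $A$ admits a continuous
seminorm $q$ and a number $r>0$ with
$\sum_{n=1}^\infty r^n\|\mu_n\|_{p,q}<\infty$.
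\end{itemize}
Then the Lie group $A^\times$ is regular.
\end{mainthm}

The idea is to treat all such algebras at once. The classical estimate
for Picard's series gives an $A$-valued solution $E(\gamma)$ of
(\ref{ivp}) which is continuous in $\gamma$. This is the only
convergence argument we need, because the hypotheses pass to two other
algebras. The solution in the opposite algebra supplies the inverse of
$E(\gamma)$. In the algebra of upper triangular matrices, we have
\[
E\tri{\gamma}{\delta}{\gamma+s\delta}=
\tri{E(\gamma)}{\frac1s\big(E(\gamma+s\delta)-E(\gamma)\big)}
{E(\gamma+s\delta)}\qquad(s\neq0).
\]
The left-hand side is continuous at $s=0$. So $E$ is differentiable,
and its derivative is an entry of another evolution map. Smoothness
follows by induction.

\head{Remark A.}
In \cite{GN}, Picard's series is summed in a completion of $C^1(I,A)$.
The sum is shown to be a complex analytic map into $C^1(I,A)$ by means
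of Bochnak--Siciak theory, Cauchy integrals and the Mackey-completeness
of function spaces. Invertibility is obtained for small $\gamma$ and
then extended by a local-to-global result of Dahmen, and real algebras
are handled by complexification. (The criterion is also treated in the
monograph \cite[\S10.6]{Book}; our comparison is with \cite{GN}.)
A second proof, due to Hanusch, derives the theorem from his general
regularity theory for locally $\mu$-convex Lie groups; see \cite{Ha1}
and \cite[\S2.2]{Ha2}. There, the passage from continuity to smoothness
rests on \cite[Theorem~4]{Ha1} and \cite[Theorem~E]{Semi}. Our proof of
the theorem uses none of these tools, and it is the same for both
ground fields.

\head{Remark B.}
Several ingredients are borrowed. We share with \cite{GN} the Picard
series, its factorial estimate, and the use of geometric weights to sum
a series in a Mackey-complete space. Inverting a fundamental solution
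by the adjoint equation is classical. Block triangular matrices were
used by Van Loan \cite{VL} to compute integrals involving the matrix
exponential. The closest model for Section~\ref{secproof} is the proof
by Helton, Klep and McCullough that continuous free maps are analytic
\cite[\S2]{HKM}; see also \cite{KVV}. Our contribution is the
observation that these devices respect $(*)$ and reduce the whole
theorem to the Picard estimate.

\head{Remark C.}
Condition $(*)$ cannot be dropped: Han and Saluta \cite{HS} have
constructed a complete continuous inverse algebra whose unit group is
not regular.

\head{Remark D.}
Gl\"ockner and Neeb also prove that the evolution is analytic with
respect to uniform convergence \cite[Proposition~3.4]{GN}. We recover
this refinement in Proposition~\ref{analytic}, after the theorem has
been proved.

\section{Notation and preliminaries}\label{secprelim}

We recall the elementary calculus used below (cf.\ \cite{Book},
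\cite{Mil}). Throughout, $X$ and $Y$ are Hausdorff locally convex
spaces.

\head{Integrals.}
The integral of a continuous curve $f\colon I\to X$ over
$[a,b]\subseteq I$ is understood in the weak sense: it is the vector,
if there is one, on which each continuous linear functional $\lambda$
takes the value $\int_a^b\lambda\circ f$. Integrals commute with
continuous linear maps, and $p(\int_a^bf)\le\int_a^bp\circ f$ for each
continuous seminorm $p$. If $\int_0^tf$ exists for all $t\in I$, then
it is a $C^1$-function of $t$ with derivative $f$. If $f$ is $C^1$,
then $f(b)-f(a)=\int_a^bf'$. In particular, a $C^1$-curve is
\emph{Lipschitz} (its difference quotients form a bounded set), and it
is constant if its derivative vanishes.

\head{Series.}
In a Mackey-complete space $X$, every Mackey--Cauchy sequence converges
\cite[Theorem~2.14]{KM}. These are the sequences $(s_n)$ with
$s_m-s_n\in r_{m,n}D$ for a bounded, absolutely convex set $D$ and
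scalars $r_{m,n}$ tending to $0$ as $m,n\to\infty$. Consequently,
\begin{equation}\label{mackey}
\textstyle\sum_n x_n\ \mbox{ converges in $X$ whenever }\
(2^nx_n)_n\ \mbox{ is bounded.}
\end{equation}
Indeed, if $D$ is the absolutely convex hull of the vectors $2^nx_n$,
then the partial sums satisfy $s_m-s_n\in2^{-n}D$ for $m\ge n$.

\head{Smooth maps.}
A map $f\colon X\to Y$ is $C^k$ if it is continuous and its iterated
real directional derivatives $d^jf\colon X\times X^j\to Y$ exist and
are continuous for $1\le j\le k$. It is \emph{smooth} if this holds for
all $k$. Composition with continuous linear maps, on either side,
preserves the class $C^k$. If $f$ is continuous and $df:=d^1f$ exists
and is $C^k$, then $f$ is $C^{k+1}$, since
\[
d^{j+1}f(x,y_0,\ldots,y_j)=
d^j(df)\big((x,y_0),(y_1,0),\ldots,(y_j,0)\big).
\]

\head{Admissible algebras.}
We call an algebra \emph{admissible} if it satisfies the hypotheses of
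the theorem. The next two lemmas are routine; they are verified in
Appendix~\ref{app}.

\begin{la}\label{rescale}
Condition $(*)$ holds if and only if every continuous seminorm $p$ on
$A$ admits a continuous seminorm $q$ with
\begin{equation}\label{prod}
p(x_1\cdots x_n)\le q(x_1)\cdots q(x_n)
\quad\mbox{for all $n\in\N$ and $x_1,\ldots,x_n\in A$.}
\end{equation}
\end{la}

\begin{la}\label{stable}
If $A$ is admissible, then so are the opposite algebra $A^{\op}$ and
the algebra $T_2(A)$ of upper triangular $2\times2$ matrices over $A$,
topologized as~$A^3$.
\end{la}

\head{Spaces of curves.}
We give $C(I,A)$ the topology of uniform convergence, defined by the
seminorms $\|f\|_p:=\sup_{t\in I}p(f(t))$. Pointwise multiplication is
continuous. The Lipschitz curves form a subalgebra $\Lip(I,A)$, which
\emph{always carries the topology induced by $C(I,A)$}. For
Mackey-complete $A$, the formula $(Jf)(t):=\int_0^tf$ defines a linear
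operator $J$ on $\Lip(I,A)$. It is continuous, as
$\|Jf\|_p\le\|f\|_p$.

\section{Picard's series and its inverse}

Let $A$ be admissible. Define continuous maps
$u_n\colon\Lip(I,A)\to\Lip(I,A)$ by
\[
u_0(\gamma):=1,\qquad u_n(\gamma):=J\big(u_{n-1}(\gamma)\gamma\big).
\]

\begin{la}\label{picard}
For each $\gamma\in\Lip(I,A)$, the series
$E_A(\gamma):=\sum_{n=0}^\infty u_n(\gamma)$ converges uniformly to a
$C^1$-solution $I\to A$ of {\rm(\ref{ivp})}. The map
$E_A\colon\Lip(I,A)\to C(I,A)$ is continuous.
\end{la}

\begin{proof}
Given a continuous seminorm $p$, choose $q$ as in (\ref{prod}).
For $n\ge1$, we have
\[
u_n(\gamma)(t)=\int_0^t\!\int_0^{t_n}\!\!\cdots\int_0^{t_2}
\gamma(t_1)\cdots\gamma(t_n)\,dt_1\cdots dt_n,
\]
and hence $\|u_n(\gamma)\|_p\le\|\gamma\|_q^n/n!$. In particular,
$p(2^nu_n(\gamma)(t))\le e^{2\|\gamma\|_q}$. As $p$ was arbitrary,
(\ref{mackey}) shows that the series converges in $A$ at each $t\in I$.
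Its partial sums $S_N:=u_0+\cdots+u_N$ satisfy
\[
\|E_A(\gamma)-S_N(\gamma)\|_p\le\sum_{n>N}\frac{R^n}{n!}
\qquad\mbox{whenever }\ \|\gamma\|_q<R.
\]
So the convergence is uniform in $t$, and $E_A(\gamma)\in C(I,A)$.
Moreover, with respect to $\|\cdot\|_p$, the continuous maps $S_N$
converge to $E_A$ uniformly on each of the open sets
$\{\gamma\colon\|\gamma\|_q<R\}$, which cover $\Lip(I,A)$. Thus $E_A$
is continuous with respect to every $\|\cdot\|_p$, that is, continuous.

Finally, $S_{N+1}(\gamma)(t)=1+\int_0^tS_N(\gamma)\gamma$. Applying
continuous linear functionals and letting $N\to\infty$, we get
$E_A(\gamma)(t)=1+\int_0^tE_A(\gamma)\gamma$. Hence $E_A(\gamma)$ is
$C^1$ and solves (\ref{ivp}).
\end{proof}

\begin{la}\label{inverse}
For each $\gamma\in\Lip(I,A)$, the curve $E_A(\gamma)$ takes its values
in $A^\times$, and it is the only $C^1$-solution $I\to A$ of
{\rm(\ref{ivp})}.
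\end{la}

\begin{proof}
Let $\zeta:=E_{A^{\op}}(-\gamma)$. In terms of the product of $A$, we
have $\zeta'=-\gamma\zeta$ and $\zeta(0)=1$. If $\eta\colon I\to A$ is
any $C^1$-solution of (\ref{ivp}), then
$(\eta\zeta)'=\eta\gamma\zeta-\eta\gamma\zeta=0$, so $\eta\zeta=1$.
It follows that
\[
\{t\in I\colon\eta(t)\in A^\times\}=\{t\in I\colon\zeta(t)\eta(t)=1\}.
\]
The left-hand set is open in $I$, the right-hand set is closed, and
both contain~$0$. They therefore equal $I$. So $\eta(t)$ is invertible
with inverse $\zeta(t)$ for every $t$, and this determines $\eta$.
\end{proof}

\section{Proof of the theorem}\label{secproof}

We prove smoothness for the topology of uniform convergence, which is
more than the theorem asks for.

\begin{prop}\label{smooth}
For every admissible algebra $A$, the map
$E_A\colon\Lip(I,A)\to C(I,A)$ is smooth.
\end{prop}

\begin{proof}
The algebra $B:=T_2(A)$ is admissible by Lemma~\ref{stable}. Fix
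$\gamma,\delta\in\Lip(I,A)$, and put $\eta_s:=E_A(\gamma+s\delta)$ for
$s\in\R$. For $s\ne0$, the curve $\omega_s:=(\eta_s-\eta_0)/s$
satisfies $\omega_s(0)=0$ and
\[
\omega_s'=\frac{\eta_s(\gamma+s\delta)-\eta_0\gamma}{s}
=\eta_0\delta+\omega_s(\gamma+s\delta),
\]
where all products are pointwise. Therefore
\[
\tri{\eta_0}{\omega_s}{\eta_s}'=
\tri{\eta_0}{\omega_s}{\eta_s}\tri{\gamma}{\delta}{\gamma+s\delta},
\]
and the matrix being differentiated is the identity at $t=0$. By
uniqueness (Lemma~\ref{inverse}, for $B$),
\[
\tri{\eta_0}{\omega_s}{\eta_s}=E_B\tri{\gamma}{\delta}{\gamma+s\delta}.
\]
Since $E_B$ is continuous (Lemma~\ref{picard}, for $B$), the right-hand
side converges in $C(I,B)$ as $s\to0$. Its upper right entry shows that
the directional derivative $dE_A(\gamma,\delta)=\lim_{s\to0}\omega_s$
exists in $C(I,A)$, and that
\begin{equation}\label{deriv}
dE_A(\gamma,\delta)=\left[E_B\tri{\gamma}{\delta}{\gamma}\right]_{12}.
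\end{equation}

We now show by induction on $k$ that $E_A$ is $C^k$ for \emph{every}
admissible $A$. For $k=0$, this is Lemma~\ref{picard}. If it holds for
$k$, then it applies to $B=T_2(A)$. By (\ref{deriv}), $dE_A$ is $E_B$
composed with two continuous linear maps. So $dE_A$ is $C^k$, and $E_A$
is $C^{k+1}$.
\end{proof}

\begin{proof}[Proof of the theorem]
Each $\gamma\in C^\infty(I,A)$ is Lipschitz. By Lemmas~\ref{picard}
and~\ref{inverse}, $E_A(\gamma)$ is the unique $A^\times$-valued
solution of (\ref{ivp}). The inclusion $C^\infty(I,A)\to\Lip(I,A)$ and
the evaluation $C(I,A)\to A$ at $t=1$ are continuous and linear. Hence
$\evol\colon\gamma\mapsto E_A(\gamma)(1)$ is smooth, by
Proposition~\ref{smooth}.
\end{proof}

We close with the refinement announced in Remark~D. A map between
complex locally convex spaces is \emph{$\C$-analytic} if it is
continuous and, around each point, is the pointwise sum of a series of
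continuous homogeneous polynomials of degrees $0,1,2,\ldots$ in the
increment. A map between real spaces is \emph{$\R$-analytic} if it has
a $\C$-analytic extension to an open neighbourhood of its domain in the
complexification. The space $C^1(I,A)$ carries the topology of uniform
convergence of curves and their derivatives.

\begin{prop}\label{analytic}
Let $A$ be admissible and $X:=\Lip(I,A)$. Then
$E_A\colon X\to C^1(I,A)$ is $\K$-analytic. If $A$ is sequentially
complete, then this assertion and Lemmas~{\rm\ref{picard}}
and~{\rm\ref{inverse}} also hold with $X:=C(I,A)$ in place of
$\Lip(I,A)$.
\end{prop}

\begin{proof}
The Lipschitz condition served only to define $J$. If $A$ is
sequentially complete, then $J$ is defined on $C(I,A)$, and the proofs
of both lemmas apply unchanged. Let $X$ be either space.

Suppose $\K=\C$. As $J\colon X\to C^1(I,A)$ is continuous and linear,
the recursion shows that $u_n\colon X\to C^1(I,A)$ is a continuous
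homogeneous polynomial of degree $n$. From
$E_A(\gamma)'=E_A(\gamma)\gamma$ and
$S_{N+1}(\gamma)'=S_N(\gamma)\gamma$, we see that $E_A$ is continuous
as a map to $C^1(I,A)$, and that Picard's series converges in this
space. Fix $\gamma\in X$ and let $\eta:=E_A(\gamma)$. Both $\eta$ and
its pointwise inverse $\zeta=E_{A^{\op}}(-\gamma)$ are $C^1$, so
$\delta\mapsto\eta\delta\zeta$ is a continuous linear operator on $X$.
By the product rule, $E_A(\eta\delta\zeta)\,\eta$ solves (\ref{ivp})
with $\gamma+\delta$ in place of $\gamma$. Uniqueness gives the
required expansion in $C^1(I,A)$:
\[
E_A(\gamma+\delta)=\sum_{n=0}^\infty u_n(\eta\delta\zeta)\,\eta
\qquad(\delta\in X).
\]

Suppose $\K=\R$. The complexification $A_\C$ is a continuous inverse
algebra \cite[Proposition~3.4]{ALG}, and it inherits the completeness
properties of $A$. Given a continuous seminorm $P$ on $A_\C$, choose
$q$ for $p:=P|_A$ as in (\ref{prod}), and define a continuous seminorm
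on $A_\C$ by $Q(z):=2\sup_{|\lambda|=1}q(\operatorname{Re}(\lambda z))$.
Expanding a product of elements $z_j=a_j+ib_j$ yields
\[
P(z_1\cdots z_n)\le\prod_{j=1}^n\big(q(a_j)+q(b_j)\big)
\le Q(z_1)\cdots Q(z_n).
\]
So $A_\C$ is admissible, and $E_{A_\C}\colon X_\C\to C^1(I,A)_\C$ is a
$\C$-analytic extension of~$E_A$.
\end{proof}

\appendix
\section{Verification of the lemmas in Section~\ref{secprelim}}\label{app}

\begin{proof}[Proof of Lemma~\ref{rescale}]
If (\ref{prod}) holds, then $\|\mu_n\|_{p,q}\le1$, and we can take
$r=\frac12$ in $(*)$. Conversely, let $p,q,r$ be as in $(*)$, and choose
$C\ge1$ with $r^n\|\mu_n\|_{p,q}\le C$ for all $n$. Then
$\|\mu_n\|_{p,q}\le(C/r)^n$. Apply this bound to the elements
$x_j/(q(x_j)+\varepsilon)$ and let $\varepsilon\downarrow0$. The result
is (\ref{prod}) for the seminorm $(C/r)q$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{stable}]
Reversing the order of multiplication affects none of the hypotheses,
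so $A^{\op}$ is admissible. The algebra $T_2(A)$ has continuous
multiplication, and it is Mackey-complete because curves can be
integrated entrywise. The diagonal entries of a unit of $T_2(A)$ are
units of $A$. Conversely, for $a,c\in A^\times$ and $b\in A$,
\[
\tri{a}{b}{c}^{-1}=\tri{a^{-1}}{-a^{-1}bc^{-1}}{c^{-1}}.
\]
So the unit group is open and inversion is continuous. Every continuous
seminorm on $T_2(A)$ is dominated by one of the form
$\bar p(x):=\sum_{i,j}p(x_{ij})$, with $p$ a continuous seminorm on $A$.
If $p,q$ satisfy (\ref{prod}), then
\[
\bar p(x^{(1)}\cdots x^{(n)})\le\sum_{i_0,\ldots,i_n}
q(x^{(1)}_{i_0i_1})\cdots q(x^{(n)}_{i_{n-1}i_n})
\le\bar q(x^{(1)})\cdots\bar q(x^{(n)})
\]
for all $x^{(1)},\ldots,x^{(n)}\in T_2(A)$. By Lemma~\ref{rescale},
$T_2(A)$ satisfies $(*)$.
\end{proof}

\end{document}
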